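# Quintic Cremona maps and the syzygies of sub-homaloidal fat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos and Simis resolved the ideal of general plane fat points of proper sub-homaloidal type $(s;\mu)$, and described the associated surface, under the hypothesis $\mu_1=\mu_2=\mu_3=(s-1)/2$. We remove this hypothesis. We give the minimal free resolution for every proper type. The ideal can need arbitrarily many generators of degree $s+1$. The surface is always smooth and arithmetically Cohen–Macaulay, and we decide exactly when quadrics generate its ideal. The same method resolves the base ideal of every plane Cremona map with general base points. It also gives the Betti numbers of all fat point ideals supported at nine general points, and proves two conjectures of Gimigliano, Harbourne and Idà.

## 1. Introduction

Let $R=\mathbb C[x,y,z]$. The points $p_1,\dots,p_r\in\mathbb P^2$ are always *generic*: in a suitable frame, their affine coordinates are algebraically independent over $\mathbb Q$. For a fixed numerical type our conclusions are constructible conditions defined over $\mathbb Q$. They therefore hold for general points over any algebraically closed field of characteristic zero.

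Let $\pi:X\to\mathbb P^2$ be the blow-up of the points, with the usual basis $L,E_1,\dots,E_r$ of $\operatorname{Pic}X$ and canonical class $K$. We write $(d;a)=dL-\sum a_iE_i$, and exponents denote repetition. Adding points of multiplicity zero, we assume $r\ge6$.

A type $(s;\mu_1\ge\dots\ge\mu_r)$ is *sub-homaloidal* if $\sum\mu_i=3(s-1)$ and $\sum\mu_i^2=s(s-1)$. These equations force $s$ to be odd. The type is *proper* if $(2s-1;2\mu)$ is the type of a Cremona map. Put $J=\bigcap I(p_i)^{\mu_i}$.

### Previous results

For proper types with $\mu_1=\mu_2=\mu_3=(s-1)/2$, Ramos and Simis [RS2, Theorem 3.7] proved the following.

- $J$ is generated in degree $s$ and has the resolution of Theorem A(a) below, with $\nu=0$.
- $J_s$ maps $\mathbb P^2$ birationally onto a surface of degree $s$.
- This surface is arithmetically Cohen–Macaulay and is defined by quadrics and cubics.

They asked what holds for all proper types [RS2, Question 1.6]. Under the same hypothesis they resolved the base ideal of the Cremona map, which is not saturated ([RS1], [RS2, Theorem 3.12]). Saturation of base ideals had otherwise been studied in low degree [HS] and for types with one very large multiplicity [RS1].

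For arbitrary multiplicities, the Betti numbers of general fat points are known for $r\le8$, by Fitchett, Harbourne and Holay [FHH]. For $r\ge9$ the known results mainly concern small or nearly uniform multiplicities; see [HHF] and the survey in [GHI1].

Gimigliano, Harbourne and Idà related these Betti numbers to the splitting of $\Omega_{\mathbb P^2}$ on smooth rational curves in $X$. That splitting is known for curves of degree $d$ with a point of multiplicity at least $(d-1)/2$ [As], and for $r\le7$ [GHI2]. The paper [GHI2] also has partial results for $r=9$.

### Quintic reduction

Put $\alpha=2L-E_1-\dots-E_6$ and $\sigma(x)=x+(x\cdot\alpha)\alpha$. This reflection is the action of the Cremona map of type $(5;2^6)$. Call $x=(d;a)$ *reduced* if
$$a_1\ge\dots\ge a_r\qquad\text{and}\qquad a_1+\dots+a_6\le 2d.$$
The *reduction* $\bar x$ is obtained by sorting the $a_i$, applying $\sigma$ if the second inequality fails, and repeating. This terminates when $x$ is nef or effective (§2).

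For $F=(t;m)$ with $2F-L$ nef, define $F^*=(t^*;m^*)$ by $2F^*-L=\overline{2F-L}$. Explicitly, sort the $m_i$, set $\delta=m_1+\dots+m_6-2t+1$, and repeat the move
$$(t;m)\longmapsto(t-2\delta;\ m_1-\delta,\dots,m_6-\delta,\ m_7,\dots,m_r)\tag{1}$$
as long as $\delta>0$.

### New results

**Theorem A.** *Let $(s;\mu_1\ge\dots\ge\mu_r>0)$ be any proper sub-homaloidal type with $s\ge3$. Put*
$$\nu=\max\{0,\ \mu_1^*-(s^*+3)/2\}.$$

*(a) $J$ has minimal Hilbert function, and its minimal free resolution is*
$$0\to R(-s-1)^{3+\nu}\oplus R(-s-2)^{\frac{s-3}2}\to R(-s)^{\frac{s+5}2}\oplus R(-s-1)^{\nu}\to J\to0.$$
*If $\mu_1\ge(s-1)/2$, then $\nu=\max\{0,\mu_1-(s+3)/2\}$. As the type varies, $\nu$ is unbounded.*

*(b) $J_s$ embeds $X$ in $\mathbb P^{(s+3)/2}$ as a smooth, arithmetically Cohen–Macaulay surface of degree $s$.*

*(c) The ideal of this surface is generated by quadrics and cubics. Quadrics suffice if and only if $10\le r\le s+2$.*

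Thus parts (a), (c) and (d) of [RS2, Question 1.6] have a positive answer. Part (b), generation in degree $s$, holds exactly when $\nu=0$.

The resolution comes from a more general result. For $F=(t;m)$ let
$$\rho_F:H^0(F)\otimes H^0(L)\to H^0(F+L)$$
be multiplication. Its cokernel counts the minimal generators of degree $t+1$ of the fat point ideal with multiplicities $m$.

**Theorem B.** *(a) Let $r$ be arbitrary. Suppose $2F-L$ is nef and $\sum m_i\le3t-2$. Then*
$$\dim\operatorname{coker}\rho_F=h^1(F^*-E_1),$$
*and this number is zero if $2m_1^*<t^*$.*

*(b) Let $r=9$ and let $F$ be arbitrary. Then $\kappa=\dim\ker\rho_F$ is computed by the following finite loop. Replace negative $m_i$ by $0$, sort decreasingly, and apply to the current class $F$ the first applicable rule:*

1. *If $\sum m_i\ge3t-1$, stop: $\kappa=0$.*
2. *If $\delta>0$, apply the move (1).*
3. *If $3m_1+m_2+\dots+m_9\ge4t$, subtract $(4;3,1^8)$.*
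4. *Otherwise stop: $\kappa=h^0(F-E_1)+h^0(F-L+E_1)$.*

Hilbert functions for nine generic points are known [N]. So (b) determines all graded Betti numbers of all fat point ideals supported at nine generic points.

**Theorem C.** *Let $\phi$ be a plane Cremona map of degree $d\ge2$ with generic base points, and let $I$ be the ideal generated by its three defining forms.*

*(a) Suppose the type of $\phi$ reduces to $(1;0)$. Then $d=2s-1$, all multiplicities are even and less than $d/2$, and $I$ is not saturated. Its minimal resolution is*
$$0\to R(-3s)\to R(-3s+1)^3\to R(-d)^3\to I\to0.$$

*(b) In every other case $I$ is saturated, with minimal resolution*
$$0\to R(-d-a)\oplus R(-d-b)\to R(-d)^3\to I\to0.$$
*Here $a+b=d$ and $b-a=2\bar a_1-\bar d$, where $(\bar d;\bar a)$ is the reduction of the type of $\phi^{-1}$.*

In particular, [RS2, Question 1.7], first posed in [RS1], has a positive answer.

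Put $\mathcal E=\pi^*\Omega_{\mathbb P^2}(1)$. For a smooth rational curve $D\subset X$ write $\mathcal E|_D\cong\mathcal O(-a_D)\oplus\mathcal O(-b_D)$ with $a_D\le b_D$. Call $\gamma_D=b_D-a_D$ the *gap*.

**Theorem D.** *(a) If $\bar D=(\bar d;\bar a)$, then $\gamma_D=|2\bar a_1-\bar d|$. The only exception is $\bar D=2L$, where $\gamma_D=0$.*

*(b) Let $r=9$ and let $E$ be an exceptional curve. Then $\gamma_E\le2$, with equality if and only if $E+K+L$ is divisible by $2$.*

*(c) For any $r$, any exceptional curve $E$, and $0\le i\le L\cdot E$,*
$$\dim\operatorname{coker}\rho_{L+iE}=\binom{i-a_E}2+\binom{i-b_E}2,$$
*where $\binom n2=0$ for $n<2$.*

In characteristic zero, (a) solves Problem 2 of [GHI2], and (b) proves Conjecture 1 there. Part (c) proves the conjectured formula to which [GHI1, §3] reduces its Betti number conjecture. That reduction assumes the SHGH conjecture on Hilbert functions; (c) itself is unconditional.

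**Method and credit.** The Hilbert function in Theorem A and part (b) of that theorem follow quickly from Harbourne's theory of anticanonical surfaces [H1] (compare [H2]). Part (c) uses a theorem of Green and Lazarsfeld. The main new ingredient is quintic reduction. The bundle $\mathcal E$ is invariant up to twist under the quintic map, and for reduced classes an analogue of Noether's inequality makes the classical bounds of Ascenzi and Harbourne sharp.

## 2. Line bundles

Let $W$ be the group of isometries of $\operatorname{Pic}X$ generated by the permutations of the $E_i$ and the quadratic transformation. We use the following classical facts ([N], [AC, Chapter 5]).

- $W$ fixes $K$.
- For $w\in W$, the classes $wL,wE_1,\dots,wE_r$ are the standard basis of a blow-down $\pi_w:X\to\mathbb P^2$, again at generic points.
- The exceptional curves have the classes $wE_r$, and the types of Cremona maps are the classes $wL$.

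Let $G\subset W$ be generated by $\sigma$ and the permutations. It fixes $L$ modulo $2$. Each application of $\sigma$ in a reduction lowers the degree. Every $W$-translate of a nef or effective class has nonnegative degree, so the reduction of such a class terminates.

We use the Hodge index theorem in this form:

**(H)** If $u,v$ are nonzero classes of nonnegative square and nonnegative degree, then $u\cdot v\ge0$. Equality forces them to be proportional and of square zero.

Call a class $D$ *good* if $K\cdot D\le0$ and $D\cdot E\ge0$ for every exceptional curve $E$.

**Lemma 2.1.** *If $D$ is good, then $D^2\ge0$ and $h^1(D)=h^2(D)=0$. If also $-K\cdot D\ge2$, then $|D|$ is base point free.*

*Proof.* Since $L=(L-E_1-E_2)+E_1+E_2$, good classes have nonnegative degree. Hence $h^2(D)=0$. Choose the blow-down $\pi_w$ in which $D=(d;a)$ has least degree. After sorting, $a_1\ge\dots\ge a_r\ge0$ and $d\ge a_1+a_2+a_3$. So $D$ is a nonnegative combination of
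$$L,\quad L-E_1,\quad 2L-E_1-E_2,\quad -K+E_{j+1}+\dots+E_r\quad(3\le j\le r).$$

Specialize the points to points of a smooth cubic that are $\mathbb Z$-linearly independent in its group law, with a flex as origin. Let $X_0$ be the blow-up and $C\in|-K|$ the strict transform of the cubic. Then $\operatorname{Pic}X_0\to\operatorname{Pic}C$ is injective.

On $X_0$, the class $D$ is a nef class plus a nonnegative combination of $C$ and the $E_i$. It meets these curves nonnegatively, so it is nef. Harbourne [H1, Theorem III.1 and Corollary III.3] shows that a nef class $D$ on such a surface has these properties:

- it is effective;
- it is base point free if $-K\cdot D\ge2$;
- $h^1(D)>0$ only if a general member has a connected component disjoint from $C$.

Injectivity of the restriction map excludes such a component. Semicontinuity and base change now give the assertions on $X$. ∎

**Lemma 2.2.** *Let $D$ be good, with $D^2>0$ and $-K\cdot D\ge3$. Then $S=\bigoplus_{n\ge0}H^0(nD)$ is Cohen–Macaulay and generated in degree one. The morphism defined by $|D|$ is birational onto its image, and is an embedding if $D$ is ample.*

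*Proof.* By Lemma 2.1 and Bertini's theorem, a general section $f$ of $D$ defines a smooth irreducible curve $C$. Since $H^1(nD)=0$ for all $n\ge0$,
$$S/fS=\bigoplus_{n\ge0}H^0(C,nD|_C).$$
By adjunction, $\deg D|_C\ge2g(C)+1$. Castelnuovo's theorem says that this ring is generated in degree one. It is normal of dimension two, hence Cohen–Macaulay. Both properties lift to $S$.

It follows that the morphism of $|nD|$ is that of $|D|$ followed by a Veronese embedding. Taking $n$ large gives the last assertion. ∎

## 3. Quintic invariance

The Euler sequence $0\to\mathcal E\to\mathcal O^3\to\mathcal O(L)\to0$ gives
$$\ker\rho_F=H^0(\mathcal E(F)),\qquad \operatorname{coker}\rho_F=H^1(\mathcal E(F))\ \text{ if }h^1(F)=0.\tag{2}$$

The Koszul relation of the base point free pencil $|L-E_1|$ gives a subbundle of $\mathcal E$, and hence an exact sequence
$$0\to\mathcal O(E_1-L)\to\mathcal E\to\mathcal O(-E_1)\to0.\tag{3}$$
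This sequence underlies the bounds of Ascenzi and Harbourne ([As], [HHF]). The difference of its two line bundles is
$$\xi=2E_1-L,\qquad \xi^2=-3,\qquad K\cdot\xi=1,\qquad \xi\cdot(d;a)=2a_1-d.$$
On a smooth rational curve $D$ with $\xi\cdot D\ge-1$, sequence (3) splits. This gives Ascenzi's formula
$$\gamma_D=|\xi\cdot D|\qquad\text{if }\xi\cdot D\ge-1.\tag{4}$$

**Lemma 3.1.** *The restriction of $\Omega_{\mathbb P^2}(1)$ to a smooth plane cubic $C$ is stable.*

*Proof.* It is a subbundle of $\mathcal O_C^3$ of degree $-3$ with no sections. The dual of any line subbundle is therefore globally generated and nontrivial, so has degree at least $2$. ∎

For $w\in W$ put $\mathcal E_w=\pi_w^*\Omega_{\mathbb P^2}(1)$. The next statement is implicit in the determinantal geometry of a double-six (see [DK]). We prove it by the standard uniqueness argument for exceptional bundles (compare [KO]).

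**Proposition 3.2.** *For $w\in W$ and $v\in G$, the bundle $\mathcal E_{wv}$ is a twist of $\mathcal E_w$ by a line bundle.*

*Proof.* By induction on the length of $v$, it suffices to show that $\mathcal E_\sigma\cong\mathcal E(-\alpha)$. Both bundles are pulled back from the cubic surface obtained by blowing up $p_1,\dots,p_6$, so assume $r=6$.

Put $\mathcal A=\mathcal E(-\alpha)$ and $\mathcal B=\mathcal E_\sigma$. Since $L\cdot\alpha=2$ and $\alpha^2=-2$, both have $c_1=-L-2\alpha$ and $c_2=1$. By Riemann–Roch,
$$\chi(\mathcal A,\mathcal B)=4+c_1^2-4c_2=1.$$

Each blow-down maps a smooth anticanonical curve isomorphically onto a plane cubic. By Lemma 3.1, both bundles are therefore slope stable with respect to $-K$. Hence
$$\operatorname{Ext}^2(\mathcal A,\mathcal B)=\operatorname{Hom}(\mathcal B,\mathcal A(K))^\vee=0,$$
and there is a nonzero map $\mathcal A\to\mathcal B$. By stability it is injective. Its determinant is then a nonzero section of $\mathcal O_X$, so it is an isomorphism. ∎

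**Corollary 3.3.** *Let $v\in G$.*

*(a) The gap of a smooth rational curve is the same for $\pi$ and for $\pi_v$.*

*(b) If $2F'-L=v(2F-L)$, then $h^i(\mathcal E(F'))=h^i(\mathcal E(F))$ for all $i$.*

*Proof.* Twisting does not change the gap, which gives (a).

For (b), the bundles $\mathcal E(F')$ and $\mathcal E_v(vF)$ are twists of each other with equal determinants. They are isomorphic because $\operatorname{Pic}X$ is torsion free. Finally, $h^i(\mathcal E_v(vF))=h^i(\mathcal E(F))$ because both configurations of points are generic. ∎

## 4. Reduced classes

**Lemma 4.1.** *Let $x=(d;a)$ be reduced, with $a_r\ge0$ and $K\cdot x\le0$.*

*(a) If $2a_1\le d$, then $x^2\ge0$.*

*(b) If $2a_1=d+1$, $a_2<a_1$ and $K\cdot x<0$, then $x^2>0$ or $x=L-E_1$.*

*(c) If $2a_1<d$, $x^2=1$ and $K\cdot x=-3$, then $x=L$.*

*(d) If $2a_1\le d-2$ and $x^2+K\cdot x=-2$, then $x=2L$.*

*Proof.* We imitate the proof of Noether's inequality. For any $\lambda\ge a_2$,
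$$\sum a_i^2\le\sum_{i\le6}a_i(a_i-a_6)+a_6\sum a_i\le\lambda(2d-6a_6)+(a_1-\lambda)(a_1-a_6)+a_6(3d+K\cdot x).$$
With $\lambda=(d-k)/2$ this reads
$$x^2\ge kd-a_6(3k+K\cdot x)-(a_1-\lambda)(a_1-a_6).\tag{5}$$
If $\lambda\ge a_1$, the last term may be dropped. Taking $k=0$ gives (a). Taking $k=1$ gives $1\ge d$ in (c), so $x=L$.

In (b) take $k=1$, so that $a_1=\lambda+1$. Then (5) gives $x^2\ge\lambda-a_6\ge0$. If $a_6=\lambda$, reducedness gives $3d-2\le2d$. As $d$ is odd, $d=1$ and $x=L-E_1$.

In (d), suppose first that $a_6\ge1$. Taking $k=2$ gives
$$x^2+K\cdot x\ge2(d-3a_6)-(a_6-1)K\cdot x\ge0,$$
a contradiction. If $a_6=0<a_1$, then
$$\sum a_i(a_i-1)\le2d(a_1-1)\le d(d-4),$$
so $x^2+K\cdot x\ge d>0$, again a contradiction. Hence $x=dL$ with $d\ge2$, and the genus condition forces $d=2$. ∎

Put $\Lambda=L-E_1-E_2$. When $r=9$, let $\Gamma$ be the exceptional curve of class $(4;3,1^8)$.

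**Lemma 4.2.** *Let $E$ be a reduced exceptional class other than $E_r$ and $\Lambda$. Then $\xi\cdot E\ge2$, and $u=E+\xi$ has nonnegative square and positive degree. If $r=9$, then $E=\Gamma$.*

*Proof.* Write $E=(d;a)$. It is an irreducible curve different from $\Lambda$ and from all the $E_i$. So $a_r\ge0$ and $a_1+a_2\le d$. Since $E^2=-1$, Lemma 4.1(a),(b) gives $2a_1\ge d+2$. Hence $d\ge2$, and
$$u^2=2\,\xi\cdot E-4\ge0,\qquad u\cdot L=d-1>0,\qquad K\cdot u=0.$$
If $r=9$, then (H) gives $u=-nK$ and $u^2=0$. Thus $\xi\cdot E=2$ and $n=u\cdot E=1$. So $E=-K-\xi=\Gamma$. ∎

**Lemma 4.3.** *Let $x$ be reduced with $K\cdot x\le0$. If $x\cdot E\ge0$ for all reduced exceptional classes $E$, then $x$ is good. In particular, the classes in Lemma 4.1(a) and (b) are good.*

*Proof.* Each step in the reduction of a class $y$ replaces it by $y+(y\cdot\beta)\beta$. Here $\beta$ is $\alpha$ or some $E_i-E_{i+1}$, and $y\cdot\beta<0$. Since $x$ is reduced, $x\cdot\beta\ge0$. Hence $x\cdot y\ge x\cdot\bar y$, which proves the first assertion.

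A class $x$ as in Lemma 4.1(a) or (b) clearly meets $E_r$ and $\Lambda$ nonnegatively. For any other reduced exceptional class $E$, Lemma 4.2 gives
$$x\cdot E=x\cdot u-x\cdot\xi.$$
In case (a), $x\cdot u\ge0$ by (H), and $x\cdot\xi\le0$. In case (b), either $x=L-E_1$ is nef, or $x^2>0$ and (H) gives $x\cdot u\ge1=x\cdot\xi$. ∎

## 5. Proof of Theorem B

For $F=(t;m)$ put
$$M=F-L+E_1=(t-1;m_1-1,m_2,\dots),\qquad N=F-E_1=(t;m_1+1,m_2,\dots).$$
Twisting (3) gives
$$0\to\mathcal O(M)\to\mathcal E(F)\to\mathcal O(N)\to0.\tag{6}$$

**Lemma 5.1.** *Suppose $m_1\ge\dots\ge m_r\ge0$, $\ m_1+\dots+m_6\le2t-1$ and $\sum m_i\le3t-2$.*

*(a) If $2m_1<t$, then $h^1(M)=h^1(N)=0$.*

*(b) Suppose $2m_1\ge t>m_1+m_2$, and $M\cdot E\ge0$ for every reduced exceptional class $E$ with $\xi\cdot E\ge2$. Then $h^1(M)=0$.*

*Proof.* We have $t\ge1$, $K\cdot M\le0$ and $K\cdot N<0$. By Lemma 2.1, it suffices to show that the classes in question are good.

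(a) The class $N$ is reduced and falls under Lemma 4.1(a) or (b), so it is good. If $m_1=0$, then $M=(t-1)L+E_1$, and $h^1(M)=0$ directly.

Suppose $m_1>0$. All multiplicities of $M$ lie between $0$ and $(t-1)/2$. The six largest sum to at most $2t-2$. This is clear unless $m_1=m_7$, and then their sum $6m_1\le2t-1$ is even. So after sorting, $M$ falls under Lemma 4.1(a) and is good.

(b) Here $m_2\le t-1-m_1\le m_1-1$, so $M$ is reduced. It meets $E_r$ and $\Lambda$ nonnegatively. It is good by Lemmas 4.2 and 4.3. ∎

**Proof of B(a).** Put $c=2F-L$. The class $F=(c+L)/2$ is good, so $\operatorname{coker}\rho_F=H^1(\mathcal E(F))$ by (2). The hypotheses say that $c$ is nef and $K\cdot c<0$, and these conditions are $G$-invariant. By Corollary 3.3 we may assume $F=F^*$. The standing hypotheses of Lemma 5.1 then hold.

If $2m_1<t$, then $h^1(M)=h^1(N)=0$ by Lemma 5.1(a).

If $2m_1\ge t$, then $c\cdot\Lambda\ge0$ gives $m_1+m_2<t$. Since $2M=c+\xi$, we have $M\cdot E>0$ for every exceptional curve $E$ with $\xi\cdot E\ge2$. So $h^1(M)=0$ by Lemma 5.1(b).

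In both cases $h^2(M)=0$, because $M\cdot L\ge0$. Now (6) gives $H^1(\mathcal E(F))\cong H^1(N)$. ∎

**Proof of B(b).** By (2), $\kappa=h^0(\mathcal E(F))$. Replacing a negative $m_i$ by $0$ does not change $\pi_*\mathcal O(F)$, so it preserves $\kappa$. Sorting and rule 2 preserve $\kappa$ by Corollary 3.3. Rules 2 and 3 lower $t$, and rule 1 applies once $t\le0$. So the loop terminates. It remains to justify rules 1, 3 and 4.

*Rule 1.* Let $C\in|-K|$ be the smooth cubic through the nine points. Then $C^2=0$ and $F\cdot C\le1$. For each $n$, the bundle $\mathcal E(F-nC)|_C$ is stable of degree $2F\cdot C-3<0$, so it has no sections. Hence $h^0(\mathcal E(F))=h^0(\mathcal E(F-nC))$ for all $n\ge0$, and this vanishes for large $n$.

*Rule 3.* By (3), $\mathcal E|_\Gamma\cong\mathcal O(-1)\oplus\mathcal O(-3)$. The hypothesis says $F\cdot\Gamma\le0$. So every section of $\mathcal E(F)$ vanishes on $\Gamma$, and subtracting $\Gamma$ preserves $\kappa$. This type of step is used in [FHH].

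*Rule 4.* We must show that (6) is exact on global sections. Since rules 1 and 2 do not apply, the standing hypotheses of Lemma 5.1 hold. Since rule 3 does not apply, $M\cdot\Gamma=F\cdot\Gamma-1\ge0$. If $m_1+m_2<t$, Lemmas 4.2 and 5.1 give $h^1(M)=0$, and we are done.

If $m_1+m_2\ge t$, then $N\cdot\Lambda<0$, so every section of $N$ vanishes on $\Lambda$. The point $p_2$ gives a second subbundle $\mathcal O(E_2-L)\subset\mathcal E$. Its composite with $\mathcal E\to\mathcal O(-E_1)$ is nonzero, hence is multiplication by the equation of $\Lambda$. So every section of $N$ lifts to $\mathcal E(F)$. ∎

## 6. Proof of Theorem A

The Cauchy–Schwarz inequality gives $r\ge9(s-1)/s\ge6$, so no points need be added. Put $L'=(2s-1;2\mu)\in WL$ and $H=(s;\mu)$. Then $J_s=H^0(H)$, and
$$2H=L+L',\qquad H^2=s,\qquad -K\cdot H=3,\qquad \chi(H)=\tfrac{s+5}2.$$
Both $L$ and $L'$ are nef. The only curves orthogonal to $L$ are the $E_i$, and $H\cdot E_i=\mu_i>0$. So $H$ is ample and good.

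### Part (a)

Since $(H-L)\cdot L'=1-s<0$, we have $J_{s-1}=0$. By Lemma 2.1, $h^1(H)=0$. So $J$ has minimal Hilbert function and is $(s+1)$-regular, with
$$\dim J_s=\tfrac{s+5}2,\qquad\dim J_{s+1}=\tfrac{3s+9}2.$$
Its minimal generators therefore have degree $s$ or $s+1$, and its minimal syzygies have degree $s+1$ or $s+2$.

By Theorem B(a), the number of generators of degree $s+1$ is $h^1(H^*-E_1)$. We show that it equals $\nu$. The class $H^*$ is again of proper sub-homaloidal type, since $2H^*-L=\overline{L'}$.

If $s^*=1$, then $H^*=L$ and $h^1(H^*-E_1)=0=\nu$.

If $s^*>1$, Lemma 4.1(c) applied to $\overline{L'}$ gives $4\mu_1^*\ge2s^*-1$. As $s^*$ is odd, $2\mu_1^*>s^*$. Therefore
$$(H^*-E_1)\cdot\overline{L'}=s^*-2\mu_1^*<0.$$
Since $\overline{L'}$ is nef, $h^0(H^*-E_1)=0$. Also $h^2(H^*-E_1)=0$, so
$$h^1(H^*-E_1)=-\chi(H^*-E_1)=\mu_1^*+1-\tfrac{s^*+5}2=\mu_1^*-\tfrac{s^*+3}2.$$
In particular this number is nonnegative, so it equals $\nu$.

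The number of syzygies of degree $s+1$ is
$$\dim\ker\rho_H=3\dim J_s-\dim J_{s+1}+\nu=3+\nu.$$
Counting ranks leaves $(s-3)/2$ syzygies of degree $s+2$. This gives the resolution.

Let $\gamma$ be the gap of a general member of $|L'|$. By Corollary 3.3 and (4), $\gamma=1$ if $s^*=1$, and $\gamma=4\mu_1^*-2s^*+1=4\nu+7$ otherwise. Hence
$$\nu=\max\{0,(\gamma-7)/4\}.$$
If $\mu_1\ge(s-1)/2$, then (4) also gives $\gamma=|4\mu_1-2s+1|$, and the second formula for $\nu$ follows. In particular, the single equality $\mu_1=(s-1)/2$ forces $s^*=1$ and $\nu=0$.

Finally, for $n\ge2$ consider
$$(s;\mu)=(2n^2+1;\ 2n^2-n,\ n^{4n+1}).$$
Apply $2n$ quadratic transformations to the doubled type, each centred at the first point and at a new pair of points of multiplicity $2n$. Each lowers the degree and the first multiplicity by $2n-1$, and makes the pair simple. The result is the de Jonquières type $(2n+1;2n,1^{4n})$. So $(s;\mu)$ is a proper sub-homaloidal type, and $\nu=(n-2)(n+1)$ is unbounded.

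**Example.** For $n=3$ the type is $(19;15,3^{13})$ and $\nu=4$. The failure of generation in degree $19$ can be seen directly. There are at least $190-105-78=7$ independent forms of type $(18;14,3^{13})$. Their products with the two linear forms through $p_1$ give seven linear syzygies. Thus $\dim R_1J_{19}\le36-7=29$, whereas $\dim J_{20}=33$.

The type $(57;22^6,15,3^7)$ goes to this one under (1). So it also has $\nu=4$, although $\mu_1<(s-1)/2$.

### Part (b)

This is Lemma 2.2 applied to $H$.

### Part (c)

A general $C\in|H|$ has genus $g=(s-1)/2$ and degree $2g+1$. Since $h^0(nH)=1+(sn^2+3n)/2$, the coordinate ring of the surface has Hilbert series
$$\frac{1+gz+gz^2}{(1-z)^3}.$$
It is Cohen–Macaulay, so its ideal is generated in degrees $2$ and $3$. Moreover, the minimal generators have the same degrees as those of the ideal of $C$ in its hyperplane.

If $s=3$, then $r=6$ and $X$ is a cubic surface. Assume $s\ge5$.

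Green and Lazarsfeld [GL, Theorem 2] prove the following. The ideal of a curve $C$ embedded by a complete series $|\mathcal L|$ of degree $2g+1$ fails to be generated by quadrics if and only if $C$ is hyperelliptic or $H^0(\mathcal L\otimes\omega_C^{-1})\ne0$. In our case $\mathcal L\otimes\omega_C^{-1}=\mathcal O_C(-K)$.

If $r\le9$, then $-K$ is effective. So $H^0(\mathcal O_C(-K))\ne0$, and cubics are needed.

Let $r\ge10$ and put $P=H+K$. For every exceptional curve $E$ we have $P\cdot E=H\cdot E-1\ge0$. Also
$$-K\cdot P=r-6\ge4,\qquad P^2=s+3-r.$$
So $P$ is good and base point free, and $r\le s+3$.

Suppose $r=s+3$. Then $P^2=0$, so $P$ is a positive multiple of the fibre class $Q$ of a fibration $X\to\mathbb P^1$ with connected fibres. Since $K\cdot Q<0$, adjunction gives $K\cdot Q=-2$. Then $C\cdot Q=(P-K)\cdot Q=2$. So $C$ is hyperelliptic, and cubics are needed.

Suppose $r\le s+2$. By Lemma 2.2, $|P|$ defines a birational morphism. As $P|_C=K_C$, the general curve $C$ is not hyperelliptic. Consider
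$$0\to\mathcal O(-P)\to\mathcal O(-K)\to\mathcal O_C(-K)\to0.$$
We have $H^0(-K)=0$ because $r\ge10$. We have $H^1(-P)=0$ by Kawamata–Viehweg vanishing, since $P$ is nef and big. Hence $H^0(\mathcal O_C(-K))=0$, and quadrics suffice. ∎

## 7. Proof of Theorem C

Let $L'=wL$ be the type of $\phi$, so that $\phi=\pi_w\circ\pi^{-1}$. The sheaf
$$\mathcal S=\pi_*\mathcal E_w=\ker\bigl(\mathcal O_{\mathbb P^2}^3\to\mathcal O_{\mathbb P^2}(d)\bigr)$$
is reflexive, hence locally free. The syzygy module of $I$ is $\Gamma_*(\mathcal S)(-d)$.

**Case 1: $L'\in GL$.** Let $x=(e;a)$ be any class in $GL$, with sorted multiplicities. Since $x\equiv L$ modulo $2$, it is the double of a sub-homaloidal type. So the $a_i$ are even and $e\equiv1\pmod4$.

By Corollary 3.3, a general member of $|x|$ has the gap of a line, namely $1$. If $2a_1\ge e$, then (4) would give the gap $2a_1-e\equiv3\pmod4$. Hence $2a_1<e$. Applied to $L'$, this proves the assertion on multiplicities. Applied to $\overline{L'}$, together with Lemma 4.1(c), it shows that $\overline{L'}=L$. So Case 1 is exactly case (a) of the theorem.

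Write $L'=(2s-1;2\mu)$. Proposition 3.2 and a comparison of determinants give
$$\mathcal E_w\cong\mathcal E\Bigl((1-s)L+\sum\mu_iE_i\Bigr).$$
Since $\mu_i\ge0$, the projection formula gives $\mathcal S\cong\Omega_{\mathbb P^2}(2-s)$. The Koszul complex on $x,y,z$ now yields the resolution in (a). It shows that $R/I$ has depth zero, so $I$ is not saturated.

**Case 2: $L'\notin GL$.** The type of $\phi^{-1}$ is $w^{-1}L$. Choose $v\in G$ such that $(wv)^{-1}L$ is its reduction $(\bar d;\bar a)$. If this class were $L$, then $wv$ would fix $L$ and $K$, and so would be a permutation. This would give $w\in G$, a contradiction. So Lemma 4.1(c) gives $2\bar a_1\ge\bar d$.

Apply (3) to the blow-down $\pi_{wv}$, and use Proposition 3.2. We obtain
$$0\to\mathcal O(A)\to\mathcal E_w\to\mathcal O(B)\to0,\tag{7}$$
where $\eta=A-B=wv\xi$ satisfies $\eta\cdot L=2\bar a_1-\bar d\ge0$.

We claim that $\eta\cdot E_i\ge-1$ for all $i$. Otherwise $u=E_i-\eta$ satisfies
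$$u^2=-4-2\,\eta\cdot E_i\ge0,\qquad u\cdot wvL=E_i\cdot wvL+1>0.$$
Then (H), with degrees measured by $wvL$, gives $u\cdot L>0$. But $u\cdot L=-\eta\cdot L\le0$. This proves the claim.

It follows that $R^1\pi_*\mathcal O(\eta)=0$. So (7) splits over the preimage of every affine open subset of $\mathbb P^2$. Therefore
$$0\to\pi_*\mathcal O(A)\to\mathcal S\to\pi_*\mathcal O(B)\to0$$
is exact and locally split. Its outer terms are thus line bundles, of degrees $-a=A\cdot L$ and $-b=B\cdot L$. Extensions of line bundles on $\mathbb P^2$ split, so $\mathcal S\cong\mathcal O(-a)\oplus\mathcal O(-b)$. Here $a+b=d$ and $b-a=\eta\cdot L$. This gives the resolution in (b), and shows that $I$ is saturated. ∎

## 8. Proof of Theorem D

**(a)** By de Fernex [dF], a smooth rational curve $D\subset X$ has $D^2\ge-1$. So $K\cdot D<0$. By Corollary 3.3 we may change the blow-down and assume that $D=(d;a)$ is reduced.

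If $2a_1-d\ge-1$, which includes the case $D=E_r$, apply (4). Otherwise $a_r\ge0$, and Lemma 4.1(d) gives $D=2L$. On a smooth conic, $\mathcal E$ is a subbundle of $\mathcal O^3$ of degree $-2$ with no sections. Hence it is $\mathcal O(-1)^2$, and the gap is $0$.

**(b)** By Lemma 4.2, $\bar E$ is $E_9$, $\Lambda$ or $\Gamma$. The corresponding gaps are $0$, $1$ and $2$. The group $G$ fixes $K+L$ modulo $2$, so divisibility of $E+K+L$ by $2$ is $G$-invariant. Among the three classes it holds only for $\Gamma$.

**(c)** Assume $i\ge1$, the case $i=0$ being clear. The class $L+iE$ is nef and good, and $H^1(\mathcal E(L))=H^2(\mathcal E(L))=0$. By (2),
$$\operatorname{coker}\rho_{L+iE}\cong H^1\bigl(\mathcal E(L+iE)|_{iE}\bigr).$$

By Proposition 3.2 and (3), $\mathcal E(L)$ is an extension of a line bundle $\mathcal O(B)$ by a line bundle $\mathcal O(A)$, where $(A-B)\cdot E=\xi\cdot\bar E$. This number is nonnegative by Lemma 4.2. The sheaf $\mathcal O_{iE}(A-B)$ is therefore filtered by line bundles of nonnegative degree on $E$, and its $H^1$ vanishes. So the extension splits on the scheme $iE$. In particular $A\cdot E=b_E$ and $B\cdot E=a_E$.

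Let $P$ be $A$ or $B$, and put $n=P\cdot E\ge0$. For $1\le j\le i$ consider
$$0\to\mathcal O_{(j-1)E}(P+(j-1)E)\to\mathcal O_{jE}(P+jE)\to\mathcal O_E(n-j)\to0.$$
The connecting map vanishes: for $j\le n$ its target is zero by induction, and for $j>n$ its source is zero. Hence
$$h^1(\mathcal O_{iE}(P+iE))=\sum_{j=1}^i\max\{0,j-n-1\}=\binom{i-n}2.$$
Adding the contributions of $A$ and $B$ proves the formula. ∎
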